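\documentclass[11pt,leqno]{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\airy}{e^{-t\partial_x^3}}
\newcommand{\Lo}{{L^1_xL^2_t}}
\newcommand{\Li}{{L^\infty_xL^2_t}}
\newcommand{\lH}{{l^1H^s}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[A short proof of large data well-posedness]{A short proof of large data local well-posedness for KdV-type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q53, 35G25}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Harrop-Griffiths that
\[(\partial_t+\partial_x^3)u=F(u,u_x,u_{xx})\]
is locally well-posed for data of any size in \(\lH\), \(s>\frac92\), when the polynomial \(F\) vanishes to second order at the origin. We iterate the Duhamel formula for the Airy equation in a norm that carries a bounded increasing weight. For data of size \(R\) we obtain the lifespan \(e^{-C(R+R^d)}\), where \(d\geq1\) bounds the degree of \(\partial F/\partial u_{xx}\). For \(d=1\) this is the lifespan \(e^{-CR}\) of the original statement. For \(d\geq2\) an explicit example shows that the lifespan \(e^{-CR}\) is false in general, and that the power \(d\) is optimal.
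\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{eq:nonlinear}
\left\{\begin{array}{l}(\partial_t+\partial_x^3)u=F(u,u_x,u_{xx})\vspace{3pt}\\u(0)=u_0\end{array}\right.
\end{equation}
on the line. The unknown is real or complex, and \(F\) is a polynomial with constant coefficients whose monomials have degrees between \(2\) and \(m\).

The difficulty comes from the term \(a\,\partial_x^2\), with \(a=\partial F/\partial u_{xx}\), in the linearized equation. A wave of high frequency crosses the region where \(a\) is large almost instantly, and on the way its amplitude is multiplied by about \(\exp(-\frac13\int a\,dx)\). This is the origin of the Mizohata-type condition \cite{Mz} on \(a\), and of Pilod's result \cite{P} that the flow is not \(C^2\) in any \(H^s\) when \(F=uu_{xx}\). It also means that for large data the term cannot be made small by shortening the time interval.

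Kenig-Ponce-Vega \cite{KPV2} solved \eqref{eq:nonlinear} for large data in weighted Sobolev spaces by means of a gauge transformation. Systems were treated by Kenig-Staffilani \cite{KS}, small data in weighted Besov spaces by Pilod \cite{P}, and quasilinear and fully nonlinear equations in \cite{A,AAW}. Harrop-Griffiths \cite{HG} replaced the weighted spaces by a translation invariant space \(\lH\), modelled on that of Marzuola-Metcalfe-Tataru \cite{MMT}. In \cite{HG2} he considered data in \(H^s\) when \(F\) has no \(uu_{xx}\) term. For particular quadratic and cubic nonlinearities at lower regularity see \cite{HKO,CCW}. Our purpose is to give a direct proof of the main result of \cite{HG}.

To define the data space, fix a smooth even function \(\varphi\) that equals \(1\) on \([-1,1]\) and vanishes outside \([-2,2]\). Let \(S_0\) be the Fourier multiplier with symbol \(\varphi(\xi)\), and for \(j\geq1\) let \(S_j\) have symbol \(\varphi(2^{-j}\xi)-\varphi(2^{1-j}\xi)\). With \(\mathcal Q_{2j}\) a partition of \(\R\) into intervals of length \(2^{2j}\), set
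\[
\|u\|_{l^1_{2j}L^2}=\sum_{Q\in\mathcal Q_{2j}}\|u\|_{L^2(Q)},\qquad
\|u\|_{\lH}^2=\sum_{j\geq0}2^{2sj}\|S_ju\|_{l^1_{2j}L^2}^2.
\]
The smooth spatial cutoffs used in \cite{HG} give an equivalent norm. Note that \(\lH\subset H^s\).

\begin{theorem}\label{mainthrm}
Let \(s>\frac92\), and let \(d\geq1\) be an upper bound for the degree of \(\partial F/\partial u_{xx}\). There is \(C=C(s,F)\) such that the following holds for every \(R>0\), with
\[T=e^{-C(R+R^d)}.\]
If \(\|u_0\|_{\lH}\leq R\), then \eqref{eq:nonlinear} has exactly one solution \(u\in C([0,T],\lH)\). The map \(u_0\mapsto u\) is Lipschitz from this ball of data to \(C([0,T],\lH)\).
\end{theorem}

Solutions are understood in the sense of distributions, and uniqueness holds without any auxiliary condition. We work with complex-valued functions. If \(F\) and \(u_0\) are real, then uniqueness gives \(u=\bar u\).

Theorem 1.1 of \cite{HG} asserts these conclusions with \(T=e^{-C\|u_0\|_{\lH}}\) for every \(F\). We recover that statement whenever \(u_{xx}\) occurs only in quadratic monomials, so that \(d=1\). For the remaining \(F\) our lifespan is shorter when the data are large. This change to the statement cannot be avoided.

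\begin{proposition}\label{propn:sharp}
Let \(s>\frac92\), let \(d\geq1\) be an integer, and let
\begin{equation}\label{eq:example}
F=3d\,u^{d-1}u_xu_{xx}+\big(d(d-1)u^{d-2}-d^2u^{2d-2}\big)u_x^3.
\end{equation}
There is \(c>0\) such that for all large \(R\) some real \(u_0\in C_c^\infty(\R)\) with \(\|u_0\|_{\lH}\leq R\) admits no solution in \(C([0,e^{-cR^d}],\lH)\).
\end{proposition}

Thus the lifespan stated in \cite{HG} fails for \eqref{eq:example} when \(d\geq2\). The reason for the discrepancy is that the coefficient of \(v_{xx}\) in \cite[(3.1)--(3.2)]{HG} includes only the contribution of the quadratic monomials of \(F\).

The proof of Theorem \ref{mainthrm} rests on the fact that all Airy waves move to the left. If \(w\) solves \((\partial_t+\partial_x^3)w=g\) on \([0,T]\) with zero data, then
\[
\|w_{xx}(\cdot,x)\|_{L^2_t}\lesssim\int_x^\infty\|g(\cdot,y)\|_{L^2_t}\,dy
\]
up to a contribution from \(y<x\) that decays on the scale \(T^{1/3}\). So \(g\mapsto aw_{xx}\) is essentially a Volterra operator \emph{in the space variable}. As in the Picard theorem for ordinary differential equations, such an operator becomes small when the \(L^1_x\) norm is given the weight \(\exp(\Lambda\int_{-\infty}^x|a|)\) with \(\Lambda\) large. We can therefore treat large data by the same iteration as small data, changing only the norm in which convergence is measured.

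This removes most of the steps in \cite{HG}. We do not rescale, split the data by frequency, or conjugate the equation, and we never have to solve a linear equation with variable coefficients. Mixed Lebesgue norms replace the local energy, atomic and Zygmund spaces, and a single two-term identity gives all the product estimates. Every estimate for the Airy equation that we need is proved below.

Section \ref{sect:spaces} contains the spaces and the product estimate, and Section \ref{sect:lin} the linear estimates. Theorem \ref{mainthrm} is proved in Section \ref{sect:final}. Proposition \ref{propn:sharp}, which is not used in that proof, is proved in Section \ref{sect:sharp}.

\begin{remark}
Several ingredients are borrowed. Lemma \ref{lem:kato}, and the case \(k=2\) of \eqref{est:onesided} with the kernel replaced by \(1\), are the sharp forms of Kato's smoothing effect \cite{K} due to Kenig-Ponce-Vega \cite{KPV1}. Pairing them with an \(L^1_xL^\infty_t\) bound is the method of \cite{KPV2}, and dyadic versions of these norms appear in \cite{BP,P}. Transforming in time to obtain an ordinary differential equation in \(x\) is a familiar device \cite{BSZ,BP}. The localization in Proposition \ref{propn:lin} follows \cite{MMT,HG}, and freezing a coefficient at \(t=0\) is done in \cite{BT,HG}. Exponential renorming of Volterra equations is due to Bielecki \cite{Bi}, and our weight is related to the monotone weights of \cite{K} and the gauges of \cite{KPV2,HG}. The uniqueness proof is the usual error estimate for a Lipschitz flow, as in \cite[Chapter 2]{Br}. Equations that a change of unknown makes linear, such as \eqref{eq:example}, are classical \cite{Ca}. What we add is the use of the one-sided bound \eqref{est:onesided} to close the iteration for large data, and the optimal form of the lifespan.
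\end{remark}

\section{Spaces}\label{sect:spaces}

\subsection{Definitions}

Fix \(s>\frac92\), and fix \(\delta\in(0,\frac13]\) with \(6\delta<s-\frac92\). Space-time norms are taken over \([0,T]\times\R\), where \(0<T\leq1\). Unless we say otherwise, implicit constants and the letter \(C\) depend only on \(s\) and \(F\). We write
\[
Ju=(u,u_x,u_{xx}),\qquad \D f(t)=\int_0^te^{-(t-t')\partial_x^3}f(t')\,dt',
\]
and \(S_{<j}=\sum_{0\leq i<j}S_i\), \(S_{\geq j}=1-S_{<j}\). The operators \(S_j\) and \(S_{<j}\) are convolutions in \(x\) with kernels bounded in \(L^1\), so they are uniformly bounded on every \(L^p_xL^q_t\).

The components of \(Ju\) will lie in \(Z=X\cap M\), where
\[
\|b\|_X^2=\sum_{j\geq0}2^{2(s-1)j}\|S_jb\|_{\Li}^2,\qquad
\|b\|_M=\|b\|_{L^1_xL^\infty_t}+\|b\|_{L^\infty_{t,x}}.
\]
Given a bounded weight \(\omega(x)\geq1\), we measure the nonlinearity by
\[
\|f\|_{Y_\omega}^2=\sum_{j\geq0}2^{2(s-1)j}\|\omega S_jf\|_{\Lo}^2.
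\]
These are equivalent norms on a single Banach space \(Y\subset\Lo\), and \(\|\cdot\|_Y\) denotes the one with \(\omega=1\).

\subsection{Estimates}

Since \(S_{<j-3}a\,S_{<j-3}b\) has frequencies \(|\xi|\leq2^{j-2}\), and is zero for \(j\leq3\), we have
\begin{equation}\label{eq:split}
S_j(ab)=S_j(S_{\geq j-3}a\;S_{<j-3}b)+S_j(a\,S_{\geq j-3}b).
\end{equation}
Moreover, if \(E\) is \(\Li\) or a weighted \(\Lo\), the triangle inequality and Young's inequality for sequences give
\begin{equation}\label{est:tail}
\sum_{j\geq0}2^{2(s-1)j}\|S_{\geq j-3}b\|_E^2\lesssim\sum_{j\geq0}2^{2(s-1)j}\|S_jb\|_E^2,
\end{equation}
with a constant that does not depend on the weight.

\begin{lemma}\label{lem:product}
We have \(\|ab\|_Y+\|ab\|_Z\lesssim\|a\|_Z\|b\|_Z\).
\end{lemma}

\begin{proof}
In each term of \eqref{eq:split} put the factor carrying \(S_{\geq j-3}\) in \(\Li\), and the other in \(L^1_xL^\infty_t\) or \(L^\infty_{t,x}\). By \eqref{est:tail},
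\[
\|ab\|_Y+\|ab\|_X\lesssim\|a\|_X\|b\|_M+\|a\|_M\|b\|_X.
\]
Finally, \(\|ab\|_M\leq\|a\|_M\|b\|_M\).
\end{proof}

\section{Linear Estimates}\label{sect:lin}

We begin with the usual smoothing estimate and its dual.

\begin{lemma}\label{lem:kato}
We have
\[
\|\airy h\|_{\Li}\lesssim\|h\|_{H^{-1}},\qquad\|\D f\|_{C([0,T],H^1)}\lesssim\|f\|_{\Lo}.
\]
\end{lemma}

\begin{proof}
For frequencies \(|\xi|\leq1\) the first bound follows from Bernstein's inequality. For \(|\xi|>1\), substitute \(\tau=\xi^3\) in \(\int e^{ix\xi+it\xi^3}\hat h(\xi)\,d\xi\) and apply Plancherel's theorem in \(t\). The square of the \(L^2_t(\R)\) norm is a constant times \(\int_{|\xi|>1}\xi^{-2}|\hat h|^2\,d\xi\). The first bound then gives
\[
|\langle\D f(t),h\rangle|=\Big|\int_0^t\langle f(t'),e^{-t'\partial_x^3}e^{t\partial_x^3}h\rangle\,dt'\Big|\lesssim\|f\|_{\Lo}\|h\|_{H^{-1}}.
\]
Continuity in \(t\) follows by approximating \(f\) by test functions.
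\end{proof}

The next lemma is the one that allows large data.

\begin{lemma}\label{lem:onesided}
Let \(g\in\Lo\) and \(\kappa(x)=\min\{1,\exp(-\frac12T^{-1/3}x)\}\).

a) For \(k=0,1,2\) and almost every \(x\),
\begin{equation}\label{est:onesided}
\|\partial_x^k\D g(\cdot,x)\|_{L^2_t}\lesssim T^{(2-k)/3}\int\kappa(x-y)\|g(\cdot,y)\|_{L^2_t}\,dy.
\end{equation}

b) Let \(0\leq A\in L^1(\R)\), \(\Lambda>0\) and \(\omega(x)=\exp(\Lambda\int_{-\infty}^xA)\). If \(\omega'\leq T^{-1/3}\), then
\begin{equation}\label{est:volterra}
\|\omega A\,J\D g\|_{\Lo}\lesssim\Lambda^{-1}\|\omega g\|_{\Lo}.
\end{equation}
The constants in both estimates are absolute.
\end{lemma}

\begin{proof}
a) By density we may assume that \(g\in C_c^\infty((0,T)\times\R)\). Then \(w=\D g\) is defined for all \(t\geq0\) and is bounded in every \(H^n\). The Laplace transforms in time at \(z=T^{-1}+i\tau\) satisfy \((z+\partial_x^3)\tilde w=\tilde g\). The roots of \(\lambda^3=-z\) are
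\[
\lambda_0=-z^{1/3},\qquad\lambda_\pm=e^{\pm i\pi/3}z^{1/3},\qquad\text{where }|\arg z^{1/3}|<\tfrac\pi6.
\]
Hence \(\operatorname{Re}\lambda_0\leq-\frac12T^{-1/3}\) and \(\operatorname{Re}\lambda_\pm>0\). It follows that \(\tilde w=G_z*\tilde g\), with the integrable kernel
\[
G_z(x)=\frac{e^{\lambda_0x}}{3\lambda_0^2}\quad(x>0),\qquad
G_z(x)=-\frac{e^{\lambda_+x}}{3\lambda_+^2}-\frac{e^{\lambda_-x}}{3\lambda_-^2}\quad(x<0).
\]
Indeed, the jumps of \(G_z,G_z',G_z''\) at the origin are \(0,0,1\), and \(z+\partial_x^3\) is injective on \(L^2\). As \(|z|\geq T^{-1}\), we have \(|\partial_x^kG_z|\leq T^{(2-k)/3}\kappa\) for \(k\leq2\) and all \(\tau\). Minkowski's inequality in \(L^2_\tau\) and Plancherel's theorem now give \eqref{est:onesided} with a factor \(e^{-t/T}\) inside both norms. That factor is comparable to \(1\) on \([0,T]\).

b) Multiply \eqref{est:onesided} by \(\omega A=\Lambda^{-1}\omega'\), integrate in \(x\), and use
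\[
\int\omega'(x)\kappa(x-y)\,dx\leq\omega(y)+2T^{1/3}\|\omega'\|_{L^\infty}\leq3\omega(y).\qedhere
\]
\end{proof}

We now relate the spaces \(Y\) and \(Z\) to \(\lH\).

\begin{proposition}\label{propn:lin}
If \(u=\airy u_0+\D f\), then
\begin{align}
\|u\|_{C([0,T],\lH)}+\|Ju\|_Z&\lesssim\|u_0\|_{\lH}+\|f\|_Y,\label{est:lin}\\
\|Ju-Ju_0\|_M&\lesssim T^\delta\big(\|u_0\|_{\lH}+\|f\|_Y\big).\label{est:short}
\end{align}
In particular, \(\|Ju_0\|_{L^1\cap L^\infty}\lesssim\|u_0\|_{\lH}\).
\end{proposition}

\begin{proof}
Fix \(j\), write \(N=2^j\), and set
\[
e_j=\|S_ju_0\|_{l^1_{2j}L^2}+N^{-1}\|S_jf\|_{\Lo},
\]
so that \(\|2^{sj}e_j\|_{\ell^2}\leq\|u_0\|_{\lH}+\|f\|_Y\). Lemma \ref{lem:kato} and \eqref{est:onesided} give \(\|JS_ju\|_{\Li}\lesssim Ne_j\), which is the bound in \(X\).

For the other bounds we localize in space. Let \(\psi\) be the convolution of \((1+x^2)^{-1}\) with a nonzero, nonnegative Schwartz function that has frequencies \(|\xi|\leq\frac14\). Then \(\psi\sim(1+x^2)^{-1}\) and \(|\psi^{(k)}|\lesssim_k\psi\). For \(Q\in\mathcal Q_{2j}\) with center \(x_Q\), put \(\psi_Q(x)=\psi(N^{-2}(x-x_Q))\). Since \(|\psi_Q^{(k)}|\lesssim N^{-2k}\psi_Q\), the Leibniz rule gives the pointwise bounds
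\begin{equation}\label{est:leibniz}
\psi_Q|Jh|\lesssim|J(\psi_Qh)|,\qquad|[\partial_x^3,\psi_Q]h|\lesssim N^{-2}|J(\psi_Qh)|.
\end{equation}
The function \(v=\psi_QS_ju\) solves
\begin{equation}\label{eq:local}
(\partial_t+\partial_x^3)v=\psi_QS_jf+[\partial_x^3,\psi_Q]S_ju.
\end{equation}
Both \(v\) and \(\psi_QS_jf\) have frequencies \(1+|\xi|\sim N\). In particular the commutator has \(L^2_x\) norm \(\lesssim\|v\|_{L^2_x}\), by \eqref{est:leibniz}. Lemma \ref{lem:kato} and Gronwall's inequality therefore give
\[
\|v\|_{L^\infty_tL^2_x}\lesssim e_Q:=\|\psi_QS_ju_0\|_{L^2}+N^{-1}\|\psi_QS_jf\|_{\Lo}.
\]
The decay of \(\psi\) implies \(\sum_Qe_Q\lesssim e_j\). This proves the bound in \(\lH\). Each \(v\) is continuous in \(L^2\), so \(u\) is continuous in \(\lH\) by dominated convergence.

Next, \eqref{eq:local} and Bernstein's inequality show that
\[
\|\partial_tv\|_{L^1_tL^2_x}\lesssim TN^3e_Q+T^{1/2}N^{1/2}\|\psi_QS_jf\|_{\Lo}\lesssim T^{1/2}N^3e_Q,
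\]
and hence
\[
\|v-v(0)\|_{L^\infty_tL^2_x}\lesssim\min\{1,T^{1/2}N^3\}\,e_Q\leq T^\delta N^{6\delta}e_Q.
\]
Let \(h\) be \(S_ju\) or \(S_j(u-u_0)\). Using \(|Q|=N^2\), then \eqref{est:leibniz} and Bernstein's inequality, we get
\[
\|Jh\|_M\lesssim N^2\sum_Q\|\psi_QJh\|_{L^\infty_{t,x}}\lesssim N^{9/2}\sum_Q\|\psi_Qh\|_{L^\infty_tL^2_x}.
\]
This is \(\lesssim N^{9/2}e_j\) in the first case and \(\lesssim T^\delta N^{9/2+6\delta}e_j\) in the second. Both can be summed in \(j\), because \(s>\frac92+6\delta\).
\end{proof}

\section{Proof of Theorem \ref{mainthrm}}\label{sect:final}

We take the right-hand side of \eqref{eq:nonlinear} as the unknown, and look for a fixed point in \(Y\) of
\[
\T_{u_0}f=F(Ju),\qquad u=\airy u_0+\D f.
\]
Differences of \(\T_{u_0}\) are controlled by the following lemma, in which \(\alpha\) will be the initial value of \(a_2\).

\begin{lemma}\label{lem:weighted}
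There is \(\Lambda=\Lambda(s)\) with the following property. Let \(\alpha\in L^1\cap L^\infty(\R)\) and \(\omega(x)=\exp(\Lambda\int_{-\infty}^x|\alpha|)\), and suppose that \(\omega,\omega'\leq K\leq T^{-1/3}\). Then for \(a=(a_0,a_1,a_2)\in Z^3\) and \(g\in Y\),
\[
\|a\cdot J\D g\|_{Y_\omega}\leq\Big(\tfrac14+CK^s\big(T^\delta\|a\|_Z+\|a_2-\alpha\|_M\big)\Big)\|g\|_{Y_\omega}.
\]
\end{lemma}

\begin{proof}
We have \(\|\cdot\|_Y\leq\|\cdot\|_{Y_\omega}\leq K\|\cdot\|_Y\). By \eqref{est:onesided} and \eqref{est:short},
\begin{equation}\label{est:Dg}
\|\partial_x^k\D g\|_X\lesssim T^{(2-k)/3}\|g\|_Y,\qquad\|\partial_x^k\D g\|_M\lesssim T^\delta\|g\|_Y\qquad(k\leq2).
\end{equation}
So Lemma \ref{lem:product} disposes of the terms containing \(a_0\) and \(a_1\), and it remains to estimate \(a_2b\), where \(b=\partial_x^2\D g\). The frequencies \(2^j<K\) contribute at most
\[
CK^s\|a_2b\|_{\Lo}\leq CK^s\|a_2\|_M\|b\|_M,
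\]
which is acceptable by \eqref{est:Dg}. For \(2^j\geq K\) we write \eqref{eq:split} as
\[
S_j(a_2b)=S_j(S_{\geq j-3}a_2\;S_{<j-3}b)+S_j\big((a_2-\alpha)S_{\geq j-3}b\big)+S_j(\alpha S_{\geq j-3}b).
\]
As in Lemma \ref{lem:product}, the first two terms contribute at most
\[
CK\big(\|a_2\|_X\|b\|_M+\|a_2-\alpha\|_M\|b\|_X\big),
\]
which is again acceptable. For the third, \(\omega\geq1\) and \(0\leq\omega'\leq2^j\) imply that \(\omega(x)\leq(1+2^j|x-y|)\omega(y)\). The kernel of \(S_j\) decays rapidly on the scale \(2^{-j}\), so \(\|\omega S_jh\|_{\Lo}\lesssim\|\omega h\|_{\Lo}\) with a constant independent of \(\omega\). By \eqref{est:volterra},
\[
\|\omega S_j(\alpha S_{\geq j-3}b)\|_{\Lo}\lesssim\|\omega\alpha\,\partial_x^2\D S_{\geq j-3}g\|_{\Lo}\lesssim\Lambda^{-1}\|\omega S_{\geq j-3}g\|_{\Lo}.
\]
By \eqref{est:tail} these terms contribute at most \(C(s)\Lambda^{-1}\|g\|_{Y_\omega}\). Take \(\Lambda=4C(s)\).
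\end{proof}

\begin{proposition}\label{propn:contraction}
Let \(R>0\) and \(T=e^{-C(R+R^d)}\), with \(C=C(s,F)\) suitably large. There are \(\rho,L>0\), depending on \(s,F,R\), with the following property. For any \(u_0,\tilde u_0\) of norm at most \(R\) in \(\lH\), there is a bounded weight \(\omega\geq1\) such that \(\|\T_{u_0}0\|_{Y_\omega}\leq\frac12\rho\) and
\begin{equation}\label{est:contraction}
\|\T_{u_0}f-\T_{\tilde u_0}\tilde f\|_{Y_\omega}\leq\tfrac12\|f-\tilde f\|_{Y_\omega}+L\|u_0-\tilde u_0\|_{\lH}
\end{equation}
whenever \(\|f\|_Y,\|\tilde f\|_Y\leq\rho\).
\end{proposition}

\begin{proof}
We will choose \(\rho\geq R\). Let \(u,\tilde u\) be the linear solutions that correspond to \((u_0,f)\) and \((\tilde u_0,\tilde f)\). Then
\begin{equation}\label{eq:difference}
\T_{u_0}f-\T_{\tilde u_0}\tilde f=a\cdot J\D(f-\tilde f)+a\cdot J\airy(u_0-\tilde u_0),
\end{equation}
where
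\[
a=(a_0,a_1,a_2)=\int_0^1\nabla F\big(\theta Ju+(1-\theta)J\tilde u\big)\,d\theta.
\]
Each \(a_k\) is a polynomial in \((Ju,J\tilde u)\) without constant term. Its degree is at most \(m-1\), and that of \(a_2\) is at most \(d\). Let \(\alpha=a_2|_{t=0}\), which depends only on \(u_0\) and \(\tilde u_0\). With \(\beta=\rho+\rho^{m-1}\), Lemma \ref{lem:product} and Proposition \ref{propn:lin} give
\begin{gather*}
\|\T_{u_0}0\|_Y\lesssim R^2+R^m,\qquad\|\alpha\|_{L^1\cap L^\infty}\lesssim R+R^d,\\
\|a\|_Z\lesssim\beta,\qquad\|a_2-\alpha\|_M\lesssim T^\delta\beta.
\end{gather*}
For the last bound we used \(|a_2-\alpha|\lesssim(1+\rho^{m-2})(|Ju-Ju_0|+|J\tilde u-J\tilde u_0|)\) and \eqref{est:short}. The same two results bound the two terms of \eqref{eq:difference} in \(Y\) by \(C\beta\|f-\tilde f\|_Y\) and \(C\beta\|u_0-\tilde u_0\|_{\lH}\).

If \(R\leq R_0\), with \(R_0=R_0(s,F)\) small, we may therefore take \(\omega=1\), \(\rho=R\) and any \(T\leq1\).

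If \(R>R_0\), take the weight \(\omega\) of Lemma \ref{lem:weighted} and let \(K=e^{C_1(R+R^d)}\). For \(C_1=C_1(s,F)\) large we have \(\omega,\omega'\leq K\) and \(K\geq2+R\). Then
\[
\|\T_{u_0}0\|_{Y_\omega}\leq CK^{m+1}\leq\tfrac12K^p
\]
for some \(p=p(s,F)\geq1\), and we set \(\rho=K^p\). Next choose \(q=q(s,F)\geq3\) so large that, for \(T\leq K^{-q}\), the constant in Lemma \ref{lem:weighted} is at most
\[
\tfrac14+CK^{s+p(m-1)-q\delta}\leq\tfrac12.
\]
Now \eqref{est:contraction} follows from \eqref{eq:difference}, with \(L=CK\beta\). Finally, \(K^{-q}=e^{-qC_1(R+R^d)}\) has the required form.
\end{proof}

\subsection{Existence}\label{sect:existence}

Apply Proposition \ref{propn:contraction} with \(\tilde u_0=u_0\). It shows that \(\T_{u_0}\) maps the ball \(\|f\|_{Y_\omega}\leq\rho\) into itself and is a contraction there. The fixed point \(f\) satisfies \(\|f\|_Y\leq\rho\). The function \(u=\airy u_0+\D f\) solves \eqref{eq:nonlinear}, and by \eqref{est:lin}
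\begin{equation}\label{est:solution}
\|u\|_{C([0,T],\lH)}+\|Ju\|_M\lesssim\rho.
\end{equation}

\subsection{Lipschitz dependence}

Let \(f,\tilde f\) be the fixed points for two data \(u_0,\tilde u_0\). Then \eqref{est:contraction} gives
\[
\|f-\tilde f\|_Y\leq\|f-\tilde f\|_{Y_\omega}\leq2L\|u_0-\tilde u_0\|_{\lH},
\]
and \eqref{est:lin} turns this into the required bound for \(u-\tilde u\).

\subsection{Uniqueness}

Let \(u\in C([0,T],\lH)\) be any solution. We now let \(R\) be a bound for \(\sup_t\|u(t)\|_{\lH}\), and allow constants to depend on \(R\). As we do not know that \(F(Ju)\in Y\), we compare \(u\) with the solutions \(u^\tau\) of \S\ref{sect:existence} that start from \(u(\tau)\) at time \(\tau\). We claim that there is \(T'=T'(R)>0\) such that
\begin{equation}\label{est:unique}
\|u^\tau(t)-u^\sigma(t)\|_{H^1}\lesssim\|u^\tau(\sigma)-u(\sigma)\|_{H^1}\lesssim(\sigma-\tau)^{3/2}
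\end{equation}
for \(0\leq\tau<\sigma\leq t\leq\min\{T,T'\}\).

For the first inequality we work on the time interval \([\sigma,t]\). Let \(w=u^\tau-u^\sigma\) and \(g=F(Ju^\tau)-F(Ju^\sigma)\). By \eqref{est:solution} we have \(g\in\Lo\) and \(|g|\leq A(x)|Jw|\), where \(\|A\|_{L^1\cap L^\infty}\lesssim1\). Take \(\omega=\exp(\Lambda\int_{-\infty}^xA)\) with \(\Lambda\) a large absolute constant. Then \(\omega,\omega'\lesssim1\), so \eqref{est:volterra} applies if \(T'\) is small. Together with Duhamel's formula and Lemma \ref{lem:kato}, it gives
\[
\|\omega g\|_{\Lo}\leq\|\omega A\,Jw\|_{\Lo}\leq C\|w(\sigma)\|_{H^1}+\tfrac12\|\omega g\|_{\Lo}.
\]
Hence \(\|g\|_{\Lo}\lesssim\|w(\sigma)\|_{H^1}\), and Lemma \ref{lem:kato} yields \(\|w(t)\|_{H^1}\lesssim\|w(\sigma)\|_{H^1}\).

For the second inequality we work on \([\tau,\sigma]\). There \(u^\tau\) and \(u\) are bounded in \(H^4\), and \(y=u^\tau-u\) vanishes at time \(\tau\). Duhamel's formula, the algebra property of \(H^1\) and interpolation give
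\[
\|y\|_{L^\infty_tH^1}\lesssim(\sigma-\tau)\|y\|_{L^\infty_tH^3}\lesssim(\sigma-\tau)\|y\|_{L^\infty_tH^1}^{1/3}.
\]
This proves \eqref{est:unique}.

Thus \(\tau\mapsto u^\tau(t)\) is H\"older continuous on \([0,t]\) with exponent \(\frac32\), and so is constant. It follows that \(u(t)=u^t(t)=u^0(t)\). Two solutions that have the same data and are both bounded by \(R\) therefore agree up to time \(\min\{T,T'\}\), and after finitely many repetitions they agree on \([0,T]\). The proof of Theorem \ref{mainthrm} is complete.\qed

\section{Proof of Proposition \ref{propn:sharp}}\label{sect:sharp}

Let \(\Psi(y)=\int_0^ye^{-r^d}\,dr\). The nonlinearity \eqref{eq:example} is chosen so that
\[
(\partial_t+\partial_x^3)\Psi(u)=\Psi'(u)\big((\partial_t+\partial_x^3)u-F(Ju)\big).
\]
A solution \(u\in C([0,T],\lH)\) with real data is real, by the uniqueness argument above, and lies in \(C_tH^4\cap C^1_tH^1\). Hence \(\Psi(u)\) solves the Airy equation, and
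\begin{equation}\label{est:barrier}
\airy\Psi(u_0)=\Psi(u(t))<\Psi(\infty)\qquad\text{on }[0,T]\times\R.
\end{equation}
We will violate this by sending a small wave packet onto a plateau of height \(\Psi(R)\).

Fix an integer \(n>s+\frac12\). The translates of a Schwartz kernel \(2^jk(2^jx)\) have norm \(O(2^{j/2})\) in \(l^1_{2j}L^2\). So \(\|S_jh\|_{l^1_{2j}L^2}\lesssim2^{(1/2-n)j}\|h\|_{W^{n,1}}\), and \(W^{n,1}\) embeds in \(\lH\). Fix also \(0\leq\phi\in C_c^\infty((-1,1))\) equal to \(1\) near \(0\). For large \(R\), choose \(N\in\pi\mathbb N\) with \(N^{2n}\sim e^{R^d}\), and let
\[
h(x)=\phi(x-3)\cos(N(x-3)),\qquad u_0=R\phi+\Psi^{-1}(N^{-n}h).
\]
The second summand is supported in \([2,4]\) and bounded in \(C^n\), so \(\|u_0\|_{\lH}\lesssim R\). Since the two supports are disjoint, \(\Psi(u_0)=g+N^{-n}h\) with \(g=\Psi(R\phi)\).

We evaluate the left side of \eqref{est:barrier} at \(t=N^{-2}\), \(x=0\). As \(g\) is constant near \(0\), all derivatives of \(t\mapsto(\airy g)(0)\) vanish at \(t=0\). Taylor's formula gives
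\[
|(\airy g)(0)-\Psi(R)|\lesssim t^n\|g\|_{H^{3n+1}}\lesssim N^{-2n}R^{3n+1}.
\]
Also \(\Psi(\infty)-\Psi(R)\leq e^{-R^d}\lesssim N^{-2n}\). For the wave packet, write the frequency as \(N+\eta\). Since \(e^{-2iN}=1\), dominated convergence gives
\[
(\airy h)(0)=\operatorname{Re}\frac1{2\pi}\int e^{i(-2N+3\eta^2/N+\eta^3/N^2)}\hat\phi(\eta)\,d\eta\longrightarrow\phi(0)=1
\]
as \(R\to\infty\). For large \(R\) we conclude that
\[
\big(\airy\Psi(u_0)\big)(0)\geq\Psi(\infty)+\tfrac12N^{-n}-CN^{-2n}R^{3n+1}>\Psi(\infty).
\]
By \eqref{est:barrier}, no solution reaches the time \(N^{-2}\sim e^{-R^d/n}\). Replacing \(R\) by a small constant multiple of \(R\) proves the proposition.\qed

\begin{thebibliography}{99}

\bibitem{A} T. Akhunov, \emph{Local well-posedness of quasi-linear systems generalizing KdV}, Commun. Pure Appl. Anal. \textbf{12} (2013), 899--921.

\bibitem{AAW} T. Akhunov, D. M. Ambrose and J. D. Wright, \emph{Well-posedness of fully nonlinear KdV-type evolution equations}, Nonlinearity \textbf{32} (2019), 2914--2954.

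\bibitem{BT} I. Bejenaru and D. Tataru, \emph{Large data local solutions for the derivative NLS equation}, J. Eur. Math. Soc. \textbf{10} (2008), 957--985.

\bibitem{Bi} A. Bielecki, \emph{Une remarque sur la m\'ethode de Banach-Cacciopoli-Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires}, Bull. Acad. Polon. Sci. Cl. III \textbf{4} (1956), 261--264.

\bibitem{BSZ} J. L. Bona, S. M. Sun and B.-Y. Zhang, \emph{A non-homogeneous boundary-value problem for the Korteweg-de Vries equation in a quarter plane}, Trans. Amer. Math. Soc. \textbf{354} (2002), 427--490.

\bibitem{Br} A. Bressan, \emph{Hyperbolic systems of conservation laws: the one-dimensional Cauchy problem}, Oxford University Press, 2000.

\bibitem{BP} N. Burq and F. Planchon, \emph{Smoothing and dispersive estimates for 1D Schr\"odinger equations with BV coefficients and applications}, J. Funct. Anal. \textbf{236} (2006), 265--298.

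\bibitem{Ca} F. Calogero, \emph{Why are certain nonlinear PDEs both widely applicable and integrable?}, in What is integrability?, Springer, 1991, 1--62.

\bibitem{CCW} M. Chen, T. Chen and Z. Wang, \emph{Well-posedness for KdV-type equations with second-order derivative nonlinearities}, arXiv:2609.28975.

\bibitem{HG} B. Harrop-Griffiths, \emph{Large data local well-posedness for a class of KdV-type equations}, Trans. Amer. Math. Soc. \textbf{367} (2015), 755--773. Statements and equation numbers are quoted from arXiv:1110.5402.

\bibitem{HG2} B. Harrop-Griffiths, \emph{Large data local well-posedness for a class of KdV-type equations II}, arXiv:1306.5791.

\bibitem{HKO} H. Hirayama, S. Kinoshita and M. Okamoto, \emph{Well-posedness for KdV-type equations with quadratic nonlinearity}, arXiv:1812.10002.

\bibitem{K} T. Kato, \emph{On the Cauchy problem for the (generalized) Korteweg-de Vries equation}, in Studies in applied mathematics, Adv. Math. Suppl. Stud. \textbf{8}, Academic Press, 1983, 93--128.

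\bibitem{KPV1} C. E. Kenig, G. Ponce and L. Vega, \emph{Well-posedness and scattering results for the generalized Korteweg-de Vries equation via the contraction principle}, Comm. Pure Appl. Math. \textbf{46} (1993), 527--620.

\bibitem{KPV2} C. E. Kenig, G. Ponce and L. Vega, \emph{Higher-order nonlinear dispersive equations}, Proc. Amer. Math. Soc. \textbf{122} (1994), 157--166.

\bibitem{KS} C. E. Kenig and G. Staffilani, \emph{Local well-posedness for higher order nonlinear dispersive systems}, J. Fourier Anal. Appl. \textbf{3} (1997), 417--433.

\bibitem{MMT} J. L. Marzuola, J. Metcalfe and D. Tataru, \emph{Quasilinear Schr\"odinger equations I: small data and quadratic interactions}, Adv. Math. \textbf{231} (2012), 1151--1172.

\bibitem{Mz} S. Mizohata, \emph{On the Cauchy problem}, Academic Press, 1985.

\bibitem{P} D. Pilod, \emph{On the Cauchy problem for higher-order nonlinear dispersive equations}, J. Differential Equations \textbf{245} (2008), 2055--2077.

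\end{thebibliography}

\end{document}
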